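\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ito}{\rightarrowtail}
\newcommand{\PP}{\Pi_2^p}
\newcommand{\NP}{\mathrm{NP}}

\title{The complexity of arrowing fixed graphs versus a clique}
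\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph $F$ \emph{arrows} a pair $(G,H)$ if every red/blue coloring of its edges contains a red copy of $G$ or a blue copy of $H$. Schaefer proved that deciding, given $F$ and $n$, whether $F$ arrows $(G,K_n)$ is $\PP$-complete when $G$ is a fixed tree with at least two edges. His theorem leaves open the graphs $G$ that contain a cycle, and in particular the classical case in which both targets are complete. In this paper, we determine the complexity for every fixed graph $G$ with at least one edge: the problem is $\NP$-complete if $G$ has maximum degree one, and $\PP$-complete otherwise. We obtain the corresponding dichotomies for any number of colors and for induced subgraphs. The main tool is a deterministic polynomial-time construction of color-forcing gadgets for tuples of cliques in which one clique grows.
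\end{abstract}

\maketitle

\section{Introduction}

A graph $F$ \emph{arrows} a tuple of graphs $(H_1,\ldots,H_r)$, written $F\to(H_1,\ldots,H_r)$, if its edges cannot be split into $r$ color classes so that, for each $i$, the $i$th class contains no copy of $H_i$. Ramsey numbers, Folkman numbers and size-Ramsey numbers are all defined by minimizing a parameter over graphs with this property. We are concerned with how hard it is to decide whether the property holds.

When all the targets $H_i$ are fixed, the problem belongs to coNP. Burr~\cite{Burr} showed that for two colors it is coNP-complete if each target is $3$-connected or a triangle, and that it is solvable in polynomial time if one target is a matching. Further fixed pairs have been classified by Hassan, Hemaspaandra, and Radziszowski~\cite{HHR} and by Hassan~\cite{Hassan24,Hassan26}.

Once a target is part of the input, checking a single coloring is already hard, and the natural upper bound becomes the class $\PP$ at the second level of the polynomial hierarchy. Ko and Lin~\cite{KoLin} proved $\PP$-completeness for a variant in which some edges come precolored. For the arrowing relation itself, $\PP$-completeness was conjectured by Burr and established by Schaefer~\cite{Schaefer} in the following form (see also the compendium~\cite{SU}): for every fixed tree $T$ with at least two edges, it is $\PP$-complete to decide, given $F$ and $n$, whether $F\to(T,K_n)$. This leaves open what happens when the tree is replaced by any other graph. To our knowledge, $\PP$-hardness was not known for any fixed graph containing a cycle. Nor was it known for the relation $F\to(K_s,K_n)$, even with both $s$ and $n$ in the input.

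The difficulty lies in the gadgets. The usual way to simulate precolored edges is to use the \emph{signal senders} of Burr, Erd\H{o}s, and Lov\'asz~\cite{BEL} or the \emph{determiners} of Burr, Faudree, and Schelp~\cite{BFS}. A determiner is a non-arrowing graph with an edge whose color is restricted in every coloring that avoids the targets. Boyadzhiyska and Lesgourgues~\cite{BL} showed that such gadgets exist for all tuples of cliques, in any number of colors. These constructions, however, start from a minimal Ramsey graph or from the exact value of a Ramsey number. A reduction has to build its gadgets in time polynomial in $n$, and already for $(K_3,K_n)$ we do not know how to compute either object that quickly.

We introduce a weaker kind of determiner, which forces the required colors on one of many copies of a given graph, and we construct it in polynomial time (see Theorem~\ref{thm:det}). This leads to two complete classifications. Throughout the paper, $q\geq1$ is fixed and $\cG=(G_1,\ldots,G_q)$ is a fixed tuple of graphs, each with at least one edge. We abbreviate $(G_1,\ldots,G_q,K_n)$ to $(\cG,K_n)$.

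\subsection{Arrowing}
Our first result shows that matchings, possibly with isolated vertices, are the only exception to $\PP$-hardness.

\begin{theorem}\label{thm:arrow}
The problem of deciding, given a graph $F$ and an integer $n$, whether $F\to(\cG,K_n)$ is $\PP$-complete if some $G_i$ has a vertex of degree at least two, and $\NP$-complete otherwise.
\end{theorem}

In particular, deciding whether $F\to(K_3,K_n)$ is $\PP$-complete. Hence arrowing remains $\PP$-complete when all the targets are complete graphs.

\subsection{Strong arrowing}
We write $F\ito(H_1,\ldots,H_r)$, and say that $F$ \emph{strongly arrows} the tuple, if in every $r$-coloring of the edges of $F$ there is, for some $i$, an induced subgraph of $F$ isomorphic to $H_i$ whose edges all have color $i$. Schaefer~\cite{Schaefer} showed that this relation is $\PP$-complete as well, already for a fixed star with at least two edges versus a clique. We classify all fixed tuples. The dividing line differs from the one in Theorem~\ref{thm:arrow}, since a matching with two edges is now on the hard side.

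\begin{theorem}\label{thm:strong}
The problem of deciding, given a graph $F$ and an integer $n$, whether $F\ito(\cG,K_n)$ is $\PP$-complete if some $G_i$ has at least two edges, and $\NP$-complete otherwise.
\end{theorem}

Completeness in both theorems is with respect to deterministic polynomial-time many-one reductions.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} sets up the notation and states Theorem~\ref{thm:det} on weak determiners. Section~\ref{sec:apps} derives Theorems~\ref{thm:arrow} and~\ref{thm:strong} from it, and Section~\ref{sec:proof} contains its proof. We end with some open problems.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple. We write $|F|$ for the number of vertices of a graph $F$, and $\omega(F)$ and $\chi(F)$ for its clique number and chromatic number. An \emph{$n$-clique} is a set of $n$ pairwise adjacent vertices. For $M\subseteq E(F)$, the graph $F-M$ is obtained by deleting the edges of $M$ and keeping all vertices.

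A \emph{coloring} is an edge-coloring with the colors $0,1,\ldots,q$, and color $0$ is called \emph{blue}. Proper vertex-colorings are always referred to as such. In the tuple $(\cG,K_n)$, the graph $G_i$ corresponds to color $i$ and $K_n$ corresponds to blue. A coloring is \emph{$(\cG,K_n)$-free} if it has no blue $K_n$ and no copy of $G_i$ in color $i$ for any $i\in[q]$. We write $\omega_0(\phi)$ for the order of a largest blue clique in a coloring $\phi$.

For a vector $\bk=(k_1,\ldots,k_q)$ of positive integers, put
\[
\cK_{\bk}=(K_{k_1+1},\ldots,K_{k_q+1})\qquad\text{and}\qquad \|\bk\|=\sum_{i=1}^q(k_i-1).
\]
The $i$th unit vector is denoted by $\be_i$.

Our reductions start from sentences
\[
\Psi=\forall x\in\{0,1\}^{\ell}\ \exists y\in\{0,1\}^{\ell'}\ \psi(x,y),
\]
where $\psi$ is a Boolean formula. Deciding whether such a sentence is true is $\PP$-complete~\cite{Stockmeyer,Wrathall}. By adding unused variables, we may assume that $\ell$ exceeds any given constant. We also need the following theorem, which we apply only with fixed parameters.

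\begin{theorem}[Ne\v{s}et\v{r}il and R\"odl~\cite{NR}]\label{thm:NR}
For all integers $w\geq3$ and $r\geq2$, there is a graph $J$ with $\omega(J)=w$ such that every $r$-coloring of the edges of $J$ contains a monochromatic $K_w$.
\end{theorem}

Our gadgets are built for tuples of cliques, but their colorings will have to avoid arbitrary graphs. The next notion makes this possible.

\begin{definition}[Tame coloring]
A coloring is \emph{$(\bk,t)$-tame} if, for each $i\in[q]$, every subgraph with at most $t$ vertices whose edges all have color $i$ has chromatic number at most $k_i$.
\end{definition}

Tameness places no condition on the blue edges, and it suffices to check it for connected subgraphs.

\begin{definition}[Weak determiner]
Let $F$ be a graph, let $B\subseteq E(F)$, and let $n\geq2$. A \emph{weak $(\bk,t)$-determiner} for $(F,B,n)$ is a graph $F^*$ with the following properties.
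\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} For every $(\cK_{\bk},K_n)$-free coloring of $F^*$, there is an embedding of $F$ into $F^*$ that maps all edges of $B$ to blue edges.
\item\label{D2} For every matching $M\subseteq E(F)$ and every $i\in[q]$, there is a $(\bk+\be_i,t)$-tame coloring $\phi$ of $F^*$ with
\[
\omega_0(\phi)\leq\max\bigl\{\omega(F-M),\ \lceil n/2\rceil+\|\bk\|\bigr\}.
\]
\item\label{D3} If moreover $M\cap B=\emptyset$ and $k_i\geq2$, then the coloring in~\ref{D2} can be chosen to be $(\bk,t)$-tame.
\end{enumerate}
\end{definition}

Informally, \ref{D1} and~\ref{D3} allow us to treat the edges of $B$ as if they were precolored blue. Property~\ref{D2} says that breaking this precoloring along a matching raises only one entry of $\bk$ by one. It will be needed for an induction. We can now state our main technical result.

\begin{theorem}\label{thm:det}
For all fixed $\bk$ and $t$, there is a polynomial-time algorithm which, given a graph $F$, a set $B\subseteq E(F)$, and an integer $n$ with $2\leq n\leq|F|$, constructs a weak $(\bk,t)$-determiner for $(F,B,n)$.
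\end{theorem}

\section{Applications of weak determiners}\label{sec:apps}

In this section we take Theorem~\ref{thm:det} for granted and prove the two classifications. We first encode a sentence $\Psi$ by the cliques of a graph, and then describe a blow-up that passes from tuples of cliques to arbitrary tuples. Throughout the section, $\bk$ is given by $k_i=\chi(G_i)-1$, and $t=\max_i|G_i|$.

\subsection{Encoding a sentence}
In our reduction, a coloring that avoids the targets will leave at least one maximum clique blue in each of many copies of a fixed graph $J$. On the other hand, we will only know how to destroy one prescribed maximum clique in each copy. The following lemma shows that this is enough. Its proof uses the connection between perfect hashing and zero-error list decoding (see Elias~\cite{Elias}), a pruning procedure familiar from the study of approximable sets (see~\cite{BKS}), and Karp's reduction from satisfiability to the clique problem~\cite{Karp}.

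\begin{lemma}\label{lem:encode}
Let $J$ be a fixed graph with $\omega(J)=w$ that has at least two $w$-cliques. Given $\Psi$, one can compute in polynomial time a graph $F$, an integer $n$ with $\ell\leq n\leq|F|$, and vertex-disjoint induced copies $J_1,\ldots,J_m$ of $J$ in $F$, any two of which are completely joined, such that the following hold.
\begin{enumerate}[label=(\alph*)]
\item\label{enc:true} If $\Psi$ is true, then for every choice of $w$-cliques $C_j\subseteq V(J_j)$ there is an $n$-clique $K$ of $F$ with $K\cap V(J_j)=C_j$ for all $j\in[m]$.
\item\label{enc:false} If $\Psi$ is false, then there are $w$-cliques $C_j\subseteq V(J_j)$ such that every $n$-clique of $F$ contains at least one of $C_1,\ldots,C_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q_1,\ldots,Q_d$ be the $w$-cliques of $J$. Let $h_1,\ldots,h_m$ be all the functions $\{0,1\}^\ell\to[d]$ that depend on at most $\binom d2$ coordinates. Then $m\geq\ell$, and $m$ is polynomial in $\ell$ because $d$ is a constant. For $b\in[d]^m$, define
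\[
L(b)=\bigl\{x\in\{0,1\}^\ell : h_j(x)\neq b_j\text{ for all }j\in[m]\bigr\}.
\]

We claim that $L(b)$ can be computed in polynomial time. For $0\leq a\leq\ell$, let $L_a$ be the set of strings $x\in\{0,1\}^a$ such that $h_j(x)\neq b_j$ whenever $h_j$ depends only on the first $a$ coordinates. Suppose that $L_a$ contains $d$ distinct strings, and choose for each pair of them a coordinate in which they differ. Some $h_j$ depending only on these coordinates maps the $d$ strings bijectively onto $[d]$. It maps one of them to $b_j$, a contradiction. Thus $|L_a|<d$. Every string in $L_{a+1}$ extends a string in $L_a$, so we can compute $L_0,L_1,\ldots,L_\ell=L(b)$ in turn.

Call $b$ \emph{acceptable} if $\psi(x,\cdot)$ is satisfiable for every $x\in L(b)$. By the claim, this is an $\NP$ property of $(\Psi,b)$. By the Cook--Levin theorem, we can therefore compute in polynomial time a CNF formula $\theta$, with nonempty clauses and with distinguished variables $\beta_{j,c}$ for $j\in[m]$ and $c\in[d]$, that has the following property. A vector $b\in[d]^m$ is acceptable if and only if $\theta$ has a satisfying assignment in which $\beta_{j,c}$ is true precisely when $c=b_j$.

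The vertex set of $F$ is the disjoint union of the following groups.
\begin{itemize}
\item For each $j\in[m]$, a copy $J_j$ of $J$.
\item For each $j\in[m]$, an independent set $\{s_{j,1},\ldots,s_{j,d}\}$. The vertex $s_{j,c}$ carries the partial assignment that makes $\beta_{j,c}$ true and $\beta_{j,c'}$ false for all $c'\neq c$.
\item For each clause of $\theta$, an independent set with one vertex for each literal of the clause. This vertex carries the partial assignment that makes the literal true.
\end{itemize}
Vertices in different groups are adjacent, with two exceptions: vertices carrying conflicting assignments are nonadjacent, and $s_{j,c}$ is nonadjacent to the vertices of $J_j$ outside the copy of $Q_c$. Let $n$ be $m(w+1)$ plus the number of clauses of $\theta$.

An $n$-clique must contain $w$ vertices of each $J_j$ and one vertex of every other group. If it contains $s_{1,b_1},\ldots,s_{m,b_m}$, then it meets $J_j$ in the copy of $Q_{b_j}$, and the assignments carried by its vertices show that $b$ is acceptable. Conversely, every acceptable $b$ arises from an $n$-clique in this way, as we can pick a true literal in each clause.

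If $\Psi$ is true, then every $b$ is acceptable, which gives~\ref{enc:true}. If $\Psi$ is false, choose $x$ such that $\psi(x,\cdot)$ is unsatisfiable, and let $C_j$ be the copy of $Q_{h_j(x)}$ in $J_j$. Every acceptable $b$ satisfies $x\notin L(b)$, that is, $b_j=h_j(x)$ for some $j$. This gives~\ref{enc:false}.
\end{proof}

\subsection{From cliques to arbitrary graphs}
Pseudorandom graphs are a well-known source of induced Ramsey graphs; see for instance Fox and Sudakov~\cite{FS}. The version we need follows from the convexity argument of Erd\H{o}s~\cite{Erdos} and the usual proof of the counting lemma. We write $\langle x,y\rangle$ for the standard bilinear form on $\FF_p^s$.

\begin{lemma}\label{lem:count}
Let $h\geq2$ and let $G$ be a graph with $\chi(G)\leq h$. There is an integer $s_0$ such that the following holds for all $s\geq s_0$ and all primes $p$. Let $X=\FF_p^s$, choose $\tau_{ab}\in\FF_p$ for each unordered pair of distinct $a,b\in[h]$, and let $\Gamma$ be the graph on $[h]\times X$ in which $(a,x)$ and $(b,y)$ are adjacent when $a\neq b$ and $\langle x,y\rangle\neq\tau_{ab}$. Then every subgraph $R\subseteq\Gamma$ with at least $|X|^h/p$ copies of $K_h$ contains a copy of $G$ that is induced in $\Gamma$.
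\end{lemma}

\begin{proof}
Let $g=|G|$ and fix a proper vertex-coloring $\pi\colon V(G)\to[h]$. Choose $x_v\in X$ for $v\in V(G)$ independently and uniformly. Let $I$ be the indicator of the event that $v\mapsto(\pi(v),x_v)$ maps every edge of $G$ to an edge of $R$. If $f\colon X^h\to\{0,1\}$ is the indicator of the $h$-cliques of $R$, then Jensen's inequality, applied once in each coordinate, gives
\[
\EE\prod_{(j_1,\ldots,j_h)\in[g]^h}f(z_{1,j_1},\ldots,z_{h,j_h})\geq(\EE f)^{g^h}\geq p^{-g^h},
\]
where the $z_{a,j}\in X$ are independent and uniform. As $\pi$ embeds $G$ into the complete $h$-partite graph with parts of size $g$, it follows that $\EE I\geq p^{-g^h}$.

Next, for all $\tau\in\FF_p$ and all $f_1,f_2\colon X\to[0,1]$, we have
\begin{equation}\label{eq:disc}
\Bigl|\EE_{x,y}\,f_1(x)f_2(y)\bigl(\mathbf 1[\langle x,y\rangle=\tau]-1/p\bigr)\Bigr|\leq p^{-s/2}.
\end{equation}
Indeed, if $\zeta$ is a primitive $p$th root of unity, then the last factor equals $p^{-1}\sum_{\lambda\neq0}\zeta^{\lambda(\langle x,y\rangle-\tau)}$. For $\lambda\neq0$ the matrix $(\zeta^{\lambda\langle x,y\rangle})_{x,y}$ has orthogonal rows, so its operator norm is $|X|^{1/2}$.

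Let $\mathcal N$ be the set of non-edges $uv$ of $G$ with $\pi(u)\neq\pi(v)$. For $uv\in\mathcal N$, let $I_{uv}$ be the indicator of $\langle x_u,x_v\rangle=\tau_{\pi(u)\pi(v)}$. In the product $I\prod_{uv\in\mathcal N}I_{uv}$, we replace the factors $I_{uv}$ by $1/p$ one at a time. When all variables other than $x_u$ and $x_v$ are fixed, the product of the remaining factors has the form $f_1(x_u)f_2(x_v)$. By~\eqref{eq:disc}, each replacement therefore changes the expectation by at most $p^{-s/2}$. Hence
\[
\EE\Bigl[I\prod_{uv\in\mathcal N}I_{uv}\Bigr]\geq p^{-g^h-g^2}-g^2p^{-s/2}.
\]
If $s$ is large in terms of $g$ and $h$, then for every prime $p$ this exceeds $g^2p^{-s}$, which bounds the probability that two of the $x_v$ coincide. So there are distinct $x_v$ for which all the indicators equal one, and they give the required copy of $G$.
\end{proof}

From now on, fix $s$ large enough for Lemma~\ref{lem:count} to hold with $(G,h)=(G_i,k_i+1)$ for every $i\in[q]$.

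\begin{definition}[The blow-up $\widehat F$]\label{def:blowup}
Given a graph $F$, let $p$ be the least prime greater than $(q+1)|F|^{\max_i(k_i+1)}$, and let $X=\FF_p^s$. Assign distinct nonzero elements $\tau_{uv}\in\FF_p$ to the edges $uv$ of $F$. The graph $\widehat F$ has vertex set $V(F)\times X$, and $(u,x)$ is adjacent to $(v,y)$ when $uv\in E(F)$ and $\langle x,y\rangle\neq\tau_{uv}$.
\end{definition}

By Bertrand's postulate, $\widehat F$ can be constructed in polynomial time. Since $\tau_{uv}\neq0$, independent uniform elements $x,y\in X$ satisfy $\langle x,y\rangle=\tau_{uv}$ with probability at most $1/p$.

\begin{lemma}\label{lem:transfer}
Let $F$ be a graph and let $n\geq2$.
\begin{enumerate}[label=(\alph*)]
\item\label{tr:yes} If $F\to(\cK_{\bk},K_n)$, then $\widehat F\ito(\cG,K_n)$.
\item\label{tr:no} If $F$ has a $(\bk,t)$-tame coloring with no blue $K_n$, then $\widehat F\not\to(\cG,K_n)$.
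\end{enumerate}
\end{lemma}

\begin{proof}
For~\ref{tr:yes}, consider a coloring of $\widehat F$ with no induced $G_i$ in color $i$ for any $i\in[q]$. Choose $x_v\in X$ for $v\in V(F)$ independently and uniformly, and consider the map $v\mapsto(v,x_v)$. A given edge of $F$ is mapped to a non-edge with probability at most $1/p$. By Lemma~\ref{lem:count}, a given $(k_i+1)$-clique of $F$ is mapped to a clique of color $i$ with probability less than $1/p$. There are fewer than $p$ such events, so for some choice none of them occurs. We obtain a copy of $F$ with no $K_{k_i+1}$ in color $i$ for any $i$, and this copy contains a blue $K_n$.

For~\ref{tr:no}, give each edge $(u,x)(v,y)$ the color of $uv$. A blue $K_n$ would project to a blue $K_n$ in $F$. A copy of $G_i$ in color $i$ would project homomorphically onto a subgraph of color $i$ with at most $t$ vertices, giving $\chi(G_i)\leq k_i$. Both are impossible.
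\end{proof}

\subsection{Hardness}
We distinguish two cases, according to whether all the graphs in $\cG$ are bipartite. In each case a single reduction serves both theorems.

\begin{prop}\label{prop:nonbip}
Suppose that some $G_i$ is not bipartite. Given $\Psi$, one can compute in polynomial time a graph $F'$ and an integer $n$ such that $F'\ito(\cG,K_n)$ if $\Psi$ is true, and $F'\not\to(\cG,K_n)$ if $\Psi$ is false.
\end{prop}

\begin{proof}
Fix $i$ with $k_i\geq2$, and let $w=\max_j(k_j+1)$. By Theorem~\ref{thm:NR} with $r=q+1$, there is a fixed graph $J$ with $\omega(J)=w$ and $J\to(\cK_{\bk},K_w)$. It has at least two $w$-cliques, since a single one could be colored with two colors. We may assume that $\ell\geq2\|\bk\|+2$. Let $F$, $n$, and $J_1,\ldots,J_m$ be given by Lemma~\ref{lem:encode}, and note that $\lceil n/2\rceil+\|\bk\|<n$. Let $B=E(F)\setminus\bigcup_jE(J_j)$, and let $F^*$ be the weak $(\bk,t)$-determiner for $(F,B,n)$ provided by Theorem~\ref{thm:det}. We set $F'=\widehat{F^*}$.

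Suppose that $\Psi$ is true and that $F^*$ has a $(\cK_{\bk},K_n)$-free coloring. By~\ref{D1}, there is a $(\cK_{\bk},K_n)$-free coloring of $F$ in which $B$ is blue. Each $J_j$ then contains a blue $w$-clique $C_j$. Every edge of the $n$-clique given by Lemma~\ref{lem:encode}\ref{enc:true} lies in $B$ or inside some $C_j$. This clique is therefore blue, a contradiction. Hence $F^*\to(\cK_{\bk},K_n)$, and Lemma~\ref{lem:transfer}\ref{tr:yes} applies.

Suppose that $\Psi$ is false. Let $M$ consist of one edge from each of the cliques $C_j$ in Lemma~\ref{lem:encode}\ref{enc:false}. Then $M$ is a matching disjoint from $B$, and $\omega(F-M)<n$. By~\ref{D2} and~\ref{D3}, the graph $F^*$ has a $(\bk,t)$-tame coloring with no blue $K_n$, and Lemma~\ref{lem:transfer}\ref{tr:no} applies.
\end{proof}

When all the $G_i$ are bipartite, the blow-up itself forces most edges to be blue.

\begin{prop}\label{prop:bip}
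Suppose that every $G_i$ is bipartite. Given $\Psi$, one can compute in polynomial time a graph $F'$ and an integer $n$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $\Psi$ is true, then $F'\ito(\cG,K_n)$.
\item If $\Psi$ is false, then $F'$ has a matching $M'$ such that $\omega(F'-M')<n$ and any two edges of $M'$ are joined by an edge of $F'$.
\end{enumerate}
\end{prop}

\begin{proof}
Here $\bk=(1,\ldots,1)$, so $K_3\to(\cK_{\bk},K_3)$. By Lemma~\ref{lem:transfer}\ref{tr:yes}, the fixed tripartite graph $J=\widehat{K_3}$ satisfies $J\ito(\cG,K_3)$. It has at least two triangles, since most transversals of its three parts are triangles. Call the edges between the first two parts of $J$ \emph{special}. Every triangle of $J$ has exactly one special edge.

Let $F$, $n$, and $J_1,\ldots,J_m$ be given by Lemma~\ref{lem:encode}. Partition $V(F)$ into \emph{cells}, namely the sets $V(J_j)$ and singletons, and call an edge \emph{crossing} if its ends lie in different cells. Let $p$, $X$, and $\tau_{uv}$ be as in Definition~\ref{def:blowup} for $F$. The graph $F'$ has vertex set $V(F)\times X$. We join $(u,x)$ and $(v,y)$ when $uv\in E(F)$ and one of the following holds:
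\begin{itemize}
\item $uv$ is crossing and $\langle x,y\rangle\neq\tau_{uv}$;
\item $uv$ is a special edge of some $J_j$;
\item $uv$ is a non-special edge of some $J_j$ and $x=y$.
\end{itemize}

Suppose that $\Psi$ is true, and consider a coloring of $F'$ with no induced $G_i$ in color $i$ for any $i\in[q]$. Choose $x_P\in X$ independently and uniformly for each cell $P$, and map each $v\in P$ to $(v,x_P)$. Let $uv$ be a crossing edge. By Lemma~\ref{lem:count}, applied with $h=2$ to the subgraph induced by $\{u,v\}\times X$, the image of $uv$ fails to be a blue edge with probability at most $(q+1)/p<|F|^{-2}$. So for some choice all crossing edges are mapped to blue edges. The image of $V(F)$ then induces a copy of $F$. The copy of each $J_j$ is induced in $F'$, so it contains a blue triangle. Lemma~\ref{lem:encode}\ref{enc:true} now yields a blue $K_n$.

Suppose that $\Psi$ is false. Let $M$ be the set of special edges of the triangles $C_j$ in Lemma~\ref{lem:encode}\ref{enc:false}, and let $M'$ be the matching $\{(u,x)(v,x):uv\in M,\ x\in X\}$. An $n$-clique of $F'$ projects to an $n$-clique of $F$, which contains some $C_j$. The two non-special edges of $C_j$ force the three vertices above $C_j$ to have the same second coordinate. So the clique contains an edge of $M'$, and hence $\omega(F'-M')<n$.

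Finally, let $(u,x)(v,x)$ and $(u',y)(v',y)$ be distinct edges of $M'$. If $uv=u'v'$, then $(u,x)$ is adjacent to $(v,y)$, as $uv$ is special. Otherwise $uu'$ and $uv'$ are crossing edges of $F$. Since $\tau_{uu'}\neq\tau_{uv'}$, the vertex $(u,x)$ is adjacent to at least one of $(u',y)$ and $(v',y)$.
\end{proof}

\subsection{The two dichotomies}
It remains to deal with matchings. The first part of the next lemma is the counterpart of Burr's result~\cite{Burr} for a matching versus a fixed graph.

\begin{lemma}\label{lem:easy}
If every $G_i$ has maximum degree one, then deciding $F\to(\cG,K_n)$ is $\NP$-complete. If every $G_i$ has exactly one edge, then deciding $F\ito(\cG,K_n)$ is $\NP$-complete.
\end{lemma}

\begin{proof}
Let $m_i$ be the number of edges of $G_i$. For hardness, take an instance $(F,n)$ of the clique problem with $n\geq2$. Let $F'$ be the disjoint union of $\sum_im_i$ copies of $F$ and $t$ isolated vertices. If $\omega(F)<n$, then the all-blue coloring shows that $F'\not\to(\cG,K_n)$. Otherwise, a coloring with no blue $K_n$ has a non-blue edge in each copy of $F$. Some color $i$ then appears in $m_i$ different copies, which yields an induced $G_i$ in color $i$. So $F'\ito(\cG,K_n)$, and both problems are $\NP$-hard.

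If every $G_i$ has exactly one edge, call an edge of $F$ \emph{forced} if for every $i$ it lies in an induced copy of $G_i$. Then $F\ito(\cG,K_n)$ if and only if the forced edges contain a $K_n$. Hence the second problem is in $\NP$.

For the first problem, we may assume that $|F|\geq t$. A color class then avoids $G_i$ if and only if its matching number $\nu$ is less than $m_i$. Consider the pairs $(U,R_0)$ with $U\subseteq V(F)$, $R_0\subseteq E(F)$, $|R_0|\leq4m_i^2$, and $\nu(R_0)+|U|<m_i$. For each such pair, form the set consisting of $R_0$ and all edges of $F$ meeting $U$, and let $\mathcal R_i$ be the family of these sets. This family can be listed in polynomial time, and its members have matching number less than $m_i$.

We claim that every $R\subseteq E(F)$ with $\nu(R)<m_i$ is contained in a member of $\mathcal R_i$. Let $U$ be the set of vertices of degree at least $2m_i$ in $R$, and let $R_0$ be the set of edges of $R$ that miss $U$. As $R$ has a vertex cover of size less than $2m_i$, we have $|R_0|\leq4m_i^2$. If $\nu(R_0)+|U|\geq m_i$, choose a matching $M_0\subseteq R_0$ and a set $U'\subseteq U$ with $|M_0|+|U'|=m_i$. Matching the vertices of $U'$ greedily to distinct neighbors outside $V(M_0)\cup U'$ gives $\nu(R)\geq m_i$, a contradiction. This proves the claim.

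Thus $F\to(\cG,K_n)$ if and only if $F-(R_1\cup\dots\cup R_q)$ contains an $n$-clique for all $R_1\in\mathcal R_1,\ldots,R_q\in\mathcal R_q$. A list of such cliques is a certificate of polynomial size.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:arrow} and~\ref{thm:strong}]
Both problems lie in $\PP$ by their definitions, and Lemma~\ref{lem:easy} covers the $\NP$-complete cases. Note that strong arrowing implies arrowing. If some $G_i$ is not bipartite, then Proposition~\ref{prop:nonbip} shows that both problems are $\PP$-hard.

Otherwise we use Proposition~\ref{prop:bip}. If $\Psi$ is true, then $F'$ arrows $(\cG,K_n)$ in both senses. If $\Psi$ is false, give the edges of $M'$ some color $i\in[q]$ and color all other edges blue. There is no blue $K_n$. If $G_i$ has a vertex of degree at least two, then there is no copy of $G_i$ in color $i$. If $G_i$ has at least two edges, then there is no induced copy of $G_i$ in color $i$, because any two edges of $M'$ are joined by a blue edge. This proves the remaining cases of both theorems.
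\end{proof}

\section{Proof of Theorem~\ref{thm:det}}\label{sec:proof}

We argue by induction on $\|\bk\|$. The induction hypothesis will give graphs $W_j$ that arrow $(\cK_{\bk-\be_j},K_n)$ and still have tame colorings with small blue cliques. In a $(\cK_{\bk},K_n)$-free coloring, no vertex is joined in color $j$ to all vertices of a copy of $W_j$. In Section~\ref{sec:cayley} we build a graph $Z$ in which every dense set of vertices contains all the $W_j$. A vertex joined to all of $Z$ must then send mostly blue edges to it. In Section~\ref{sec:core} we arrange many copies of $F$ so that the copies of each edge of $B$ split into stars of this kind. The required colorings are found in Section~\ref{sec:colorings}.

\subsection{A Cayley graph}\label{sec:cayley}
Let $A$ be an abelian group and let $\Sigma=-\Sigma\subseteq A\setminus\{0\}$. The \emph{Cayley graph} $\mathrm{Cay}(A,\Sigma)$ has vertex set $A$, and two vertices are adjacent when their difference lies in $\Sigma$. A coloring $\sigma$ of this graph is \emph{invariant} if the color of the edge between $z$ and $z+s$ depends only on $s$. We then denote this color by $\sigma(s)$, so that $\sigma(s)=\sigma(-s)$.

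The next lemma is in the spirit of the problem of Erd\H{o}s and Rogers~\cite{ER}. Like Dudek and R\"odl~\cite{DR}, we take a sparse union of blow-ups. Their blow-ups are random, whereas ours have to be explicit and invariant under translation.

\begin{lemma}\label{lem:cayley}
Fix $t\geq3$. Given a nonempty graph $W$ and a positive integer $N$, one can compute, in time polynomial in $|W|+N$, a prime $p\geq N$ and a graph $Z=\mathrm{Cay}(A,\Sigma)$ with $A=\FF_p^{3t}$ such that the following hold.
\begin{enumerate}[label=(\alph*)]
\item\label{Z1} Every set of at least $|A|/N$ vertices of $Z$ contains a copy of $W$.
\item\label{Z2} If $W$ has a $(\bk,t^2)$-tame coloring $\rho$, then $Z$ has an invariant $(\bk,t)$-tame coloring $\sigma$ with $\omega_0(\sigma)\leq\omega_0(\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r=3t$ and $D=rN|W|$, and let $p$ be the least prime greater than $D(|W|+1)$. Choose distinct vectors $g_a$ and $h_{a,v}$, for $a\in[D]$ and $v\in V(W)$, on the moment curve $\{(1,\lambda,\ldots,\lambda^{r-1}):\lambda\in\FF_p\}$. Any at most $r$ of them are linearly independent. Define
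\[
\Sigma=\bigl\{h_{a,v}-h_{a,u}+\lambda g_a : a\in[D],\ uv\in E(W),\ \lambda\in\FF_p\bigr\},
\]
where each edge of $W$ is taken in both orientations. By linear independence, $0\notin\Sigma$ and each $s\in\Sigma$ determines $a$, the ordered pair $(u,v)$, and $\lambda$.

To prove~\ref{Z1}, let $f$ be the indicator function of a set $S\subseteq A$ of density $\alpha\geq1/N$, and put $f_a(z)=\EE_{\lambda\in\FF_p}f(z+\lambda g_a)$. With the Fourier transform normalized so that $\hat f(0)=\alpha$, Parseval's identity gives
\[
\EE_z\bigl(f_a(z)-\alpha\bigr)^2=\sum_{\xi\neq0:\ \langle\xi,g_a\rangle=0}|\hat f(\xi)|^2.
\]
A nonzero $\xi$ is orthogonal to at most $r-1$ of the vectors $g_a$, and $\sum_\xi|\hat f(\xi)|^2=\alpha$. So for some $a$ the left-hand side is at most $(r-1)\alpha/D$. For this $a$, the proportion of $z\in A$ with $f_a(z)=0$ is at most $(r-1)/(\alpha D)<1/|W|$. By the union bound, there is a $z$ with $f_a(z+h_{a,v})>0$ for every $v\in V(W)$. Thus $S$ contains a point of the form $z+h_{a,v}+\lambda_vg_a$ for each $v$. These points are distinct and span a copy of $W$.

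To prove~\ref{Z2}, for $s=h_{a,v}-h_{a,u}+\lambda g_a\in\Sigma$ we set
\[
\sigma(s)=\rho(uv)\qquad\text{and}\qquad\Lambda(s)=\delta_{a,v}-\delta_{a,u},
\]
where the $\delta_{a,v}$ form the standard basis of $\ZZ^{[D]\times V(W)}$. For $s_1,\ldots,s_m\in\Sigma$ with $m\leq t$, we have
\begin{equation}\label{eq:cycle}
s_1+\dots+s_m=0\quad\Longrightarrow\quad\Lambda(s_1)+\dots+\Lambda(s_m)=0.
\end{equation}
Indeed, the relation on the left involves at most $3m\leq r$ of the chosen vectors, so every coordinate of the sum on the right is divisible by $p$. These coordinates have absolute value at most $t<p$.

Let $Y\subseteq Z$ be a connected subgraph of color $i\in[q]$ with at most $t$ vertices. The edges of $W$ that correspond to the edges of $Y$ form a subgraph of color $i$ with at most $t^2$ vertices. Take a proper vertex-coloring $c$ of this subgraph with values in $\ZZ/k_i\ZZ$. Give an oriented edge of $Y$ with difference $h_{a,v}-h_{a,u}+\lambda g_a$ the weight $c(v)-c(u)\neq0$. Reversing an edge negates its weight, and by~\eqref{eq:cycle} the weights sum to zero around every cycle of $Y$. So they are the differences of a function $V(Y)\to\ZZ/k_i\ZZ$, which is a proper vertex-coloring of $Y$. Hence $\sigma$ is $(\bk,t)$-tame.

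Finally, consider a blue clique of $Z$ with at least two vertices. After a translation, it has the form $\{0,s_1,\ldots,s_m\}$ with $s_j\in\Sigma$. Write $\Lambda(s_j)=\delta_{a_j,v_j}-\delta_{a_j,u_j}$. For $j\neq j'$, \eqref{eq:cycle} gives $\Lambda(s_j)-\Lambda(s_{j'})=\Lambda(s_j-s_{j'})$, a vector of $\ell_1$-norm two. So $a_j=a_{j'}$, and exactly one of the equalities $u_j=u_{j'}$ and $v_j=v_{j'}$ holds. Ordered pairs that pairwise agree in exactly one coordinate must all agree in the same coordinate. If all the $u_j$ equal $u$, then $s_j-s_{j'}$ corresponds to the edge $v_jv_{j'}$ of $W$, and $\{u,v_1,\ldots,v_m\}$ is a blue clique of order $m+1$ in $W$. The case where all the $v_j$ are equal is symmetric. Therefore $\omega_0(\sigma)\leq\omega_0(\rho)$.
\end{proof}

\subsection{The construction}\label{sec:core}
We prove Theorem~\ref{thm:det} by induction on $\|\bk\|$, for all $t$ simultaneously. Increasing $t$ only strengthens the statement, so we assume that $t\geq3$.

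If $\|\bk\|=0$, we take $F^*=F$. A $(\cK_{\bk},K_n)$-free coloring is then entirely blue, which gives~\ref{D1}. For~\ref{D2}, give $M$ color $i$ and color all other edges blue. Property~\ref{D3} is vacuous.

Now let $\|\bk\|\geq1$. For each $j\in[q]$ with $k_j\geq2$, use the induction hypothesis to construct a weak $(\bk-\be_j,t^2)$-determiner $W_j$ for $(K_n,E(K_n),n)$. By~\ref{D1},
\begin{equation}\label{eq:W}
W_j\to(\cK_{\bk-\be_j},K_n).
\end{equation}
Deleting a maximum matching from $K_n$ leaves a graph with clique number $\lceil n/2\rceil$. So by~\ref{D2}, applied with color $j$, the graph $W_j$ has a $(\bk,t^2)$-tame coloring whose blue cliques have order at most $\lceil n/2\rceil+\|\bk\|-1$. The same is true of the disjoint union $W$ of the graphs $W_j$.

Apply Lemma~\ref{lem:cayley} to $W$ and $N=q|F|^2$. We obtain a prime $p\geq|F|$ and a graph $Z=\mathrm{Cay}(A,\Sigma)$ that has an invariant $(\bk,t)$-tame coloring $\sigma$ with
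\begin{equation}\label{eq:sigma}
\omega_0(\sigma)\leq\lceil n/2\rceil+\|\bk\|-1.
\end{equation}

Identify $V=V(F)$ with a subset of $\FF_p$, and let $\Omega=A^{t+1}$. For $v\in V$, define the injective linear map
\[
\iota_v\colon A\to\Omega,\qquad\iota_v(z)=(z,vz,v^2z,\ldots,v^tz),
\]
and let $H_v$ be its image. Since Vandermonde matrices are invertible, any at most $t+1$ of the subspaces $H_v$ are independent, that is, their sum is direct.

Orient each edge of $B$ in one direction, and let $\vec B$ be the resulting set of ordered pairs. The vertices of $F^*$ are the pairs
\[
[v,x]=(v,\,x+H_v)\qquad(v\in V,\ x\in\Omega),
\]
and we call $v$ the \emph{type} of $[v,x]$. There are two kinds of edges.
\begin{itemize}
\item For $uv\in E(F)$ and $x\in\Omega$, the vertices $[u,x]$ and $[v,x]$ are joined by a \emph{base edge over} $uv$.
\item For $(u,v)\in\vec B$, $x\in\Omega$, and $s\in\Sigma$, the vertices $[v,x]$ and $[v,x+\iota_u(s)]$ are joined by an \emph{auxiliary edge} of \emph{direction} $u$ and \emph{label} $\pm s$.
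\end{itemize}
Base edges join vertices of different types, and auxiliary edges join vertices of the same type. As any three of the subspaces are independent, the ends of an auxiliary edge are distinct and determine its direction and label. The graph $F^*$ has $|F||A|^t$ vertices and can be constructed in time polynomial in $|F|$.

\begin{claim}\label{claim:D1}
The graph $F^*$ satisfies~\ref{D1}.
\end{claim}

\begin{proof}
Consider a $(\cK_{\bk},K_n)$-free coloring of $F^*$. Fix $(u,v)\in\vec B$ and $x\in\Omega$. The map $z\mapsto[v,x+\iota_u(z)]$ embeds $Z$ into $F^*$. Since $[u,x]=[u,x+\iota_u(z)]$ for all $z$, every vertex of this copy of $Z$ is adjacent to $[u,x]$. For $j\in[q]$, let $S_j$ be the set of $z\in A$ for which the edge between $[u,x]$ and $[v,x+\iota_u(z)]$ has color $j$.

We claim that $|S_j|<|A|/N$. If $k_j=1$, then color $j$ is not used at all. If $k_j\geq2$ and $|S_j|\geq|A|/N$, then $S_j$ contains a copy of $W_j$ by Lemma~\ref{lem:cayley}\ref{Z1}. As the coloring is $(\cK_{\bk},K_n)$-free, \eqref{eq:W} shows that the image of this copy contains a $K_{k_j}$ in color $j$. Together with $[u,x]$, it forms a $K_{k_j+1}$ in color $j$, a contradiction.

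Averaging over the cosets of $H_u$, we see that for a uniformly random $x\in\Omega$ the edge $[u,x][v,x]$ fails to be blue with probability less than $q/N=|F|^{-2}$. By the union bound over $\vec B$, there is an $x$ for which the embedding $v\mapsto[v,x]$ maps every edge of $B$ to a blue edge.
\end{proof}

\subsection{Coloring the construction}\label{sec:colorings}
Fix a matching $M\subseteq E(F)$ and a color $i\in[q]$. Define a coloring $\phi$ of $F^*$ as follows. Base edges over $M$ receive color $i$, all other base edges are blue, and an auxiliary edge with label $\pm s$ receives color $\sigma(s)$.

To analyze $\phi$, we first show that small subgraphs of $F^*$ have the structure of a product.

\begin{claim}\label{claim:lift}
Let $Y\subseteq F^*$ be a connected subgraph with at most $t$ vertices. One can assign to each $y\in V(Y)$ a vector $\tilde y=(\tilde y_w)_{w\in V}\in A^V$ so that the following hold.
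\begin{enumerate}[label=(\alph*)]
\item\label{L1} At most $t$ elements of $A$ occur as entries of these vectors.
\item\label{L2} If $yy'\in E(Y)$ is a base edge over $uv$, then $\tilde y$ and $\tilde y'$ agree outside $\{u,v\}$.
\item\label{L3} If $yy'\in E(Y)$ is an auxiliary edge of direction $u$ between vertices of type $v$, then $\tilde y$ and $\tilde y'$ agree outside $\{u,v\}$. Moreover, $\tilde y_u$ and $\tilde y'_u$ are joined in $Z$ by an edge whose color under $\sigma$ is $\phi(yy')$.
\end{enumerate}
\end{claim}

\begin{proof}
For $\tilde y\in A^V$, write $\iota(\tilde y)=\sum_w\iota_w(\tilde y_w)$. Take a spanning tree of $Y$ with root $[v_0,x_0]$, and assign the zero vector to the root. We proceed along the tree, ensuring that each vertex $y$ of type $v$ equals $[v,x_0+\iota(\tilde y)]$. By the definition of the edges, every neighbor of a vertex $[v,x]$ can be written as $[v',x+\iota_w(z)]$ for some $v',w\in V$ and $z\in A$. Here $w=v$ for a base edge, and $w$ is the direction for an auxiliary edge. So the vector of a child can be obtained from that of its parent by changing at most one entry. This gives~\ref{L1}. It also shows that all the vectors are supported on a common set of at most $t-1$ coordinates.

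Now let $yy'$ be any edge of $Y$. If it is a base edge over $uv$, then $\iota(\tilde y'-\tilde y)\in H_u+H_v$. If it is an auxiliary edge with $y=[v,x]$ and $y'=[v,x+\iota_u(s)]$, then $\iota(\tilde y'-\tilde y)\in\iota_u(s)+H_v$. Each of these relations involves at most $t+1$ of the subspaces $H_w$. By their independence, $\tilde y'_w=\tilde y_w$ for all $w\notin\{u,v\}$, and in the second case also $\tilde y'_u-\tilde y_u=s$.
\end{proof}

The next claim adapts the standard way of coloring a Cartesian product by adding the colors of the coordinates, due to Sabidussi~\cite{Sabidussi}.

\begin{claim}\label{claim:tame}
The coloring $\phi$ is $(\bk+\be_i,t)$-tame. If $M\cap B=\emptyset$ and $k_i\geq2$, then it is $(\bk,t)$-tame.
\end{claim}

\begin{proof}
Let $Y\subseteq F^*$ be a connected subgraph of color $j\in[q]$ with at most $t$ vertices, and apply Claim~\ref{claim:lift}. Let $A_0$ be the set of entries that occur, so $|A_0|\leq t$. As $\sigma$ is $(\bk,t)$-tame, there is a map $c\colon A_0\to\{1,\ldots,k_j\}$ that takes different values on the ends of each edge of color $j$ in $Z[A_0]$. By Claim~\ref{claim:lift}\ref{L3}, along an auxiliary edge of $Y$ of direction $w$, the value $c(\tilde y_w)$ changes by an amount that is nonzero both modulo $k_j$ and modulo $k_j+1$.

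\smallskip
\noindent\textbf{Case 1}: $Y$ has no base edge. Then all its vertices have the same type $v$. Exactly one term of $\sum_{w\neq v}c(\tilde y_w)$ changes along each edge of $Y$. This sum, taken modulo $k_j$, is a proper vertex-coloring, so $\chi(Y)\leq k_j$.

\smallskip
\noindent\textbf{Case 2}: $Y$ has a base edge over $uv$. Then $j=i$ and $uv\in M$. Since $M$ is a matching and $Y$ is connected, every vertex of $Y$ has type $u$ or $v$. We name the ends so that $(v,u)\notin\vec B$, and put
\[
\gamma(y)=\sum_{w\notin\{u,v\}}c(\tilde y_w).
\]
By Claim~\ref{claim:lift}\ref{L2}, the function $\gamma$ is constant along base edges of $Y$.

Working modulo $k_i+1$, assign $\gamma(y)$ to each vertex $y$ of type $u$, and $\gamma(y)+c(\tilde y_u)$ to each vertex $y$ of type $v$. The values at the ends of a base edge differ by an element of $\{1,\ldots,k_i\}$. An auxiliary edge between vertices of type $u$ has its direction outside $\{u,v\}$, and one between vertices of type $v$ has a direction other than $v$. In both cases exactly one term of the assigned sum changes. So this vertex-coloring is proper, and $\chi(Y)\leq k_i+1$.

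Suppose in addition that $uv\notin B$ and $k_i\geq2$. Then every auxiliary edge of $Y$ has its direction outside $\{u,v\}$. Working modulo $k_i$, assign $\gamma(y)$ to the vertices of type $u$ and $\gamma(y)+1$ to those of type $v$. This vertex-coloring is proper, so $\chi(Y)\leq k_i$.
\end{proof}

\begin{claim}\label{claim:blue}
We have $\omega_0(\phi)\leq\max\{\omega(F-M),\ \omega_0(\sigma)+1\}$.
\end{claim}

\begin{proof}
Let $K$ be a blue clique. If its vertices have distinct types, then these types form a clique of $F-M$. So assume that $K$ contains two vertices $y=[v,x]$ and $y'$ of the same type $v$. They are joined by an auxiliary edge of some direction $u$, where $(u,v)\in\vec B$.

Let $y''$ be any other vertex of $K$, and apply Claim~\ref{claim:lift} to the triangle $yy'y''$. We have $\tilde y_u\neq\tilde y'_u$. If $y''$ has type $w\neq v$, then $\tilde y$ and $\tilde y'$ both agree with $\tilde y''$ outside $\{v,w\}$, and hence $w=u$. If $y''$ has type $v$, then, ignoring coordinate $v$, any two of the three vectors differ in exactly one coordinate. This must be the same coordinate for all three pairs, so the edge $yy''$ has direction $u$.

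It follows that the vertices of type $v$ in $K$ have the form $[v,x+\iota_u(z)]$. The corresponding elements $z$ form a blue clique of $Z$, so there are at most $\omega_0(\sigma)$ of them. All other vertices of $K$ have type $u$. Suppose that there are two of these. The previous paragraph, applied to them with $y$ as the third vertex, shows that the auxiliary edge between them has direction $v$. Then $(v,u)\in\vec B$, which is impossible as $(u,v)\in\vec B$. Hence $|K|\leq\omega_0(\sigma)+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
The base case and the running time were dealt with in Section~\ref{sec:core}. In the induction step, Claim~\ref{claim:D1} gives~\ref{D1}. Claims~\ref{claim:tame} and~\ref{claim:blue}, together with~\eqref{eq:sigma}, give~\ref{D2} and~\ref{D3}.
\end{proof}

\section{Conclusion}

For two complete targets, it appears essential to Theorem~\ref{thm:arrow} that one of them stays bounded. Suppose we restrict the question $F\to(K_s,K_n)$ to instances with $f(n)\leq s\leq n$, for some function $f$ tending to infinity. The Ramsey number of $(K_s,K_n)$ is then superpolynomial in $n$~\cite{Spencer}, so positive instances satisfy $n=|F|^{o(1)}$. In that range a coloring can be checked in time $2^{|F|^{o(1)}}$. Hence the restricted problem is not $\PP$-hard unless every problem in $\PP$ can be solved in co-nondeterministic subexponential time.

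Our reductions separate $n$ from $n-1$, and it is natural to ask for a larger gap. Let $a_G(F)$ be the largest $n$ such that $F\to(G,K_n)$. If $G$ is a forest, then $G$-free graphs have bounded chromatic number. So $a_G(F)$ is within a constant factor of $\omega(F)$, which can be computed with an $\NP$ oracle. We expect graphs with a cycle to behave differently.

\begin{conj}
For every fixed graph $G$ containing a cycle, it is $\PP$-hard to approximate $a_G(F)$ within any constant factor.
\end{conj}

Finally, the same question can be asked for uniform hypergraphs. There the Ramsey number of a fixed hypergraph $G$ versus the complete hypergraph on $n$ vertices can grow superpolynomially in $n$, in which case the argument of the first paragraph applies. It would be interesting to know whether polynomial growth implies $\PP$-completeness whenever $G$ has two intersecting edges.

\end{document}
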